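\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{df}[lem]{Definition}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newenvironment{pfn}[1]{\noindent{\sc Proof} of #1.\enspace}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\bM}{\partial M}

\title{\bf Integral pinching on manifolds with boundary\\ by convex duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We give a short proof of the two integral pinching theorems of Catino and Ndiaye, for three-manifolds with totally geodesic boundary and for four-manifolds with umbilic boundary. The conformal deformation from integral to pointwise pinching is obtained without solving a nonlinear equation. The pointwise condition is concave in the conformal factor, so that, if it can never be met, the Hahn--Banach theorem provides an obstructing measure. We exclude this measure by means of the Green operator and the heat semigroup of the conformal Laplacian. The argument is the same in both dimensions, and it also reproves the theorems of Chang--Gursky--Yang and Catino--Djadli for closed manifolds.

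\bigskip
\centerline{\bf AMS subject classification: 53C20, 53C21, 53C24}

\section{Introduction}

A sphere theorem recognizes a spherical space form from an inequality on its curvature. When the inequality holds at every point, the Ricci flow often produces the round metric. We shall need two classical instances. Manifolds are connected, and $R$, $E$, $W$ denote the scalar curvature, the trace-free Ricci tensor and the Weyl tensor, with $|W|^2=W_{ijkl}W^{ijkl}$.

\begin{thm}\label{HM} {\bf (Hamilton \cite{ha}, Margerin \cite{ma})}\\
Let $(N,g)$ be closed. Suppose either that $\dim N=3$ and $Ric>0$, or that $\dim N=4$, $R>0$ and $|W|^2+2|E|^2<\frac16R^2$. Then the normalized Ricci flow starting at $g$ converges smoothly to a metric of constant positive sectional curvature.
\end{thm}

Chang, Gursky and Yang \cite{cgy1,cgy2} discovered that, when the Yamabe invariant is positive, Margerin's inequality need only hold after integration. Gursky and Viaclovsky \cite{gv} shortened the conformal deformation on which this result rests. Integral versions of Hamilton's theorem are due to Catino and Djadli \cite{cd} and to Ge, Lin and Wang \cite{glw}. Catino and Ndiaye \cite{cn} then treated manifolds with boundary, and their two sphere theorems are the subject of this paper.

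\begin{thm}\label{T3} {\bf (Catino--Ndiaye)}\\
Suppose that the compact three-manifold $(M,g)$ has totally geodesic boundary, that $R>0$, and that
$$\int_M|Ric|^2\,dV\le\frac38\int_MR^2\,dV .$$
Then $M$ carries a metric of constant positive sectional curvature for which $\bM$ is totally geodesic.
\end{thm}

The second statement involves two conformal invariants of a compact four-manifold with boundary:
$$
Y(M,\bM,[g])=\inf_{\tilde g\in[g],\ Vol_{\tilde g}(M)=1}\Big(\int_MR_{\tilde g}\,dV_{\tilde g}+\oint_{\bM}H_{\tilde g}\,dS_{\tilde g}\Big),
\qquad
\kappa_{(P^4,P^3)}=\int_MQ\,dV+\oint_{\bM}T\,dS .
$$
Here $H$ is the mean curvature, $Q=\frac1{12}(-\D R+R^2-3|Ric|^2)$, and $T$ is the boundary curvature of Chang and Qing \cite{cq}. We use two facts from \cite{cq}: $\kappa_{(P^4,P^3)}$ depends only on $[g]$, and $T=-\frac1{12}\partial_\nu R$ on a totally geodesic boundary, $\nu$ being the inward normal.

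\begin{thm}\label{T4} {\bf (Catino--Ndiaye)}\\
Suppose that the compact four-manifold $(M,g)$ has umbilic boundary, that $Y(M,\bM,[g])>0$, and that
$$\kappa_{(P^4,P^3)}>\frac18\int_M|W|^2\,dV .$$
Then $M$ carries a metric of constant positive sectional curvature for which $\bM$ is totally geodesic.
\end{thm}

The proofs in \cite{cn}, like those in \cite{gv,cd}, solve a family of fully nonlinear equations of $\sigma_2$ type. They require $C^0$, $C^1$ and $C^2$ estimates and the Evans--Krylov theory, and in dimension four \cite{cn} also uses the solution of the Yamabe problem. On closed manifolds there are other approaches, with simpler conformal analysis, due to Chen and Zhu \cite{cz}, Bour and Carron \cite{bc}, and Wang and Wei \cite{ww}. These depend on classification results proved by Ricci flow with surgery.

We use none of these tools. As in \cite{cn}, the last step is the convergence of the Ricci flow under pointwise pinching. Before that step, we solve only linear equations for the conformal Laplacian $L$.

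The idea is as follows. For a suitable parametrization $w\mapsto g_w$ of the conformal class, pointwise pinching follows from an inequality $r>z$. Here $r$ is the rescaled scalar curvature of $g_w$, and $z$ measures the rest of its curvature. The expression $w(r-z)$ is concave in $w$, and the integral hypothesis gives $\int r^2>\int z^2$ whenever $r>0$. If $r>z$ were never achieved, there would be a probability measure $\mu$ with $\int w(r-z)\,d\mu\le0$ for all $w$. Suppose that $\mu$ has a smooth positive density $b$, and take $w=1/L^{-1}b$. Then $wb=r$, and we reach the contradiction
$$
0\ \ge\ \int w(r-z)\,d\mu\ =\ \int r(r-z)\ \ge\ \frac12\int(r^2-z^2)\ >\ 0 .
$$
A general $\mu$ is smoothed by $e^{-tL}$, and the resulting error is controlled by the derivative of a bounded function of $t$.

Several ingredients have a history. The use of the Hahn--Banach theorem to produce positive geometric objects goes back to Sullivan \cite{su}. Excluding the dual object by an auxiliary equation and the Cauchy--Schwarz inequality is the scheme used in complex geometry by Chiose \cite{ch} and Popovici \cite{po}, following Lamari \cite{la}. Concavity in the conformal factor is familiar from the $\sigma_k$ equations (see \cite{vi}), and Lemma \ref{heat} is an estimate of Bakry--\'Emery type \cite{be}. The reduction to a symmetric metric on the double appears in Chang, Qing and Yang \cite{cqy} and in Zhang \cite{zh}. What we believe to be new is Proposition \ref{crit} and its proof.

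The paper is organized as follows. Section 2 fixes the notation, proves an integral identity and describes the double. Section 3 contains the passage from integral to pointwise pinching. Theorems \ref{T3} and \ref{T4} are deduced in Sections 4 and 5.

\section{Preliminaries and notations}

Let $(N,g)$ be a closed manifold of dimension $n\in\{3,4\}$. Unless otherwise indicated, norms, derivatives and integrals refer to $g$, and $S^\circ$ is the trace-free part of a symmetric tensor $S$. Recall that $W=0$ if $n=3$.

\begin{df}
A metric is {\em pinched} if $R>\big(n(n-1)|E|^2+6|W|^2\big)^{1/2}$ everywhere.
\end{df}

A pinched metric satisfies the hypothesis of Theorem \ref{HM}. For $n=4$ this is a restatement. For $n=3$, the eigenvalues of $Ric$ are at least $\frac13R-\sqrt{2/3}\,|E|=\frac13(R-\sqrt6|E|)$.

Set
$$a=\frac{4(n-1)}{n-2},\qquad L=-a\D+R,\qquad \gamma=4(4-n),$$
and fix $\e>0$. To a smooth function $w>0$ we associate the metric $g_w=w^{-4/(n-2)}g$, the function $f=\log w$, and the quantities
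\begin{align}
p&=|\n f|^2,\qquad r=wL(w^{-1})=R+a(\D f-p),\label{r}\\
F&=E+2w^{-1}(\n^2w)^\circ=E+2(\n^2f+df\otimes df)^\circ,\notag\\
z&=\big(n(n-1)|F|^2+6|W|^2+\e^2\big)^{1/2}+\gamma p.\notag
\end{align}
Integrating \eqref{r} gives
\begin{equation}\label{mass}
\int r=\int R-a\int p .
\end{equation}

\begin{lem}\label{point}
If $r>z$ on $N$, then $g_w$ is pinched.
\end{lem}
\begin{pf}
Put $\rho=w^{4/(n-2)}$. The formulas for a conformal change give
$$R_{g_w}=\rho\, r,\qquad |W_{g_w}|_{g_w}=\rho\,|W|,\qquad |E_{g_w}|_{g_w}=\rho\,\big|F+2(4-n)(df\otimes df)^\circ\big| .$$
This settles the case $n=4$. For $n=3$ we have $|(df\otimes df)^\circ|=\sqrt{2/3}\,p$, hence $\sqrt6\,|E_{g_w}|_{g_w}\le\rho(\sqrt6|F|+4p)\le\rho z$.
\end{pf}

The next lemma is known. For $n=4$ it is the conformal invariance of $\int\sigma_2$. For $n=3$ it is a variant of the transformation formula of \cite{cd}. Both cases are equivalent to the square identity of \cite{ww} for exact forms.

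\begin{lem}\label{ident}
For every smooth $w>0$,
\begin{align}
\int(r^2-12|F|^2)&=\int(R^2-12|E|^2)&&\text{if }n=4,\label{id4}\\
\int(r^2-24|F|^2)&=\int(R^2-24|E|^2)+\int(32p^2+12Rp+4rp)&&\text{if }n=3.\label{id3}
\end{align}
\end{lem}
\begin{pf}
Let $S=\n^2f+df\otimes df$. The Bochner formula, the equality $2\int\n^2f(\n f,\n f)=-\int p\D f$ and the Bianchi identity $\mathrm{div}\,E=\frac{n-2}{2n}dR$ give
\begin{align*}
\int|S^\circ|^2&=\int\Big[(\D f)^2-Ric(\n f,\n f)-p\D f+p^2-\frac1n(\D f+p)^2\Big],\\
\int\langle E,S^\circ\rangle&=\int\Big[\frac{n-2}{2n}R\D f+E(\n f,\n f)\Big].
\end{align*}
Add these, multiply by $4n$, and substitute $\D f=D+p$, where $D=(r-R)/a$:
\begin{align*}
n\int(|F|^2-|E|^2)&=\int\Big[2(n-2)R\D f-4Rp+4(n-1)\big((\D f)^2+p^2\big)-4(n+2)p\D f\Big]\\
&=\int\Big[4(n-1)D^2+2(n-2)RD+(n-4)\,p\,(4D+4p+2R)\Big].
\end{align*}
Since $4(n-1)D^2+2(n-2)RD=\frac{n-2}{a}(r^2-R^2)$, we obtain \eqref{id4} for $a=6$ and \eqref{id3} for $a=8$.
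\end{pf}

The boundary is handled by the following observation.

\begin{lem}\label{double}
Let $(M,g)$ be compact, of dimension three or four, with totally geodesic boundary. Let $N$ be its double and $\tau$ the reflection of $N$.
\begin{enumerate}
\item[{\em (i)}] The doubled metric is a $C^2$ limit of smooth $\tau$-invariant metrics on $N$.
\item[{\em (ii)}] If $N$ has a smooth $\tau$-invariant pinched metric, then $M$ carries a metric of constant positive sectional curvature for which $\bM$ is totally geodesic.
\end{enumerate}
\end{lem}
\begin{pf}
(i) Give $N$ the smooth structure defined by Fermi coordinates along $\bM$. In these coordinates $g=dx^2+h_x$, with $\partial_xh_x=0$ at $x=0$. Hence the doubled metric $dx^2+h_{|x|}$ is of class $C^2$. Approximate it in $C^2$ by smooth metrics, and average each of them with its pull-back under $\tau$.

(ii) Apply Theorem \ref{HM}. By uniqueness of the Ricci flow, $\tau$ remains an isometry, so the limit metric is $\tau$-invariant. The fixed point set $\bM$ of $\tau$ is therefore totally geodesic, and we restrict the limit metric to $M$.
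\end{pf}

If $\bM$ is empty, we simply take $N=M$ and $\tau=\mathrm{id}$.

\section{From integral to pointwise pinching}

In this section $(N,g)$ is closed, $R>0$, and $\tau$ is an isometry with $\tau^2=\mathrm{id}$. Our aim is the following criterion.

\begin{pro}\label{crit}
Suppose that there are $\e,\eta>0$ such that
\begin{equation}\label{hyp}
\int(r^2-z^2)\ge\eta\qquad\text{for every smooth $w>0$ with $r>0$.}
\end{equation}
Then $[g]$ contains a smooth $\tau$-invariant pinched metric.
\end{pro}

Let $\Phi(w)=w(r-z)$ and $K=1+2\max R$, and set
$$
q(w)=\frac{|\n w|^2}{w},\qquad Z(w)=\Big(\sqrt{n(n-1)}\,\big(wE+2(\n^2w)^\circ\big),\ \sqrt6\,wW,\ \e w\Big).
$$
The triple $Z(w)$ is a nowhere vanishing section of a direct sum of tensor bundles, and it depends linearly on $w$. We have $wz=|Z|+\gamma q$ and $wr=2Rw-Lw-2aq$. Therefore
\begin{equation}\label{split}
\Phi(w)=(K-L)w-G(w),
\end{equation}
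where
\begin{equation}\label{G}
G(w)=|Z|+(2a+\gamma)q+(K-2R)w=w\,(z+2ap+K-2R).
\end{equation}
The function $(x,\xi)\mapsto|\xi|^2/x$ is convex for $x>0$. Thus, at each point of $N$, $G$ is convex and $\Phi$ is {\em concave} as a function of $w$.

Let $P_t=e^{-tL}$. For $t>0$ this operator has a smooth, positive, symmetric kernel, and it commutes with $L$.

\begin{lem}[Heat flow estimate]\label{heat}
There is a constant $C>0$ such that, for all smooth $w>0$ and all $t>0$,
$$\Phi(P_tw)\ \ge\ P_t\big[\Phi(w)-(e^{Ct}-1)G(w)\big].$$
\end{lem}
\begin{pf}
By \eqref{split}, the claim is that $G(P_tw)\le e^{Ct}P_tG(w)$. By the maximum principle, it suffices to show that $(\partial_t+L)G(w)\le CG(w)$ whenever $w>0$ solves $\partial_tw=-Lw$.

Put $\Box=\partial_t-a\D$, so that $\Box w=-Rw$, and let $C$ denote constants independent of $w$. Note that
$$|Z|+q+w+|\n w|+|(\n^2w)^\circ|\le CG .$$
For any fixed smooth tensor $B$ we thus have $|\Box(wB)|\le C(w+|\n w|)\le CG$. This takes care of the term $(K-2R)w$ in \eqref{G}. For the term $q$, the Bochner formula gives
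$$
\Box q=-\frac{2a}{w}\Big|\n^2w-\frac{dw\otimes dw}{w}\Big|^2-\frac{2a}{w}Ric(\n w,\n w)-Rq-2\langle\n R,\n w\rangle\le CG .
$$
For the term $|Z|$ we use the commutation formula
$$
\D\n^2w-\n^2\D w=\mathcal R(\n^2w)+\n Ric*\n w,\qquad
\mathcal R(h)_{ij}=R_{ik}h_{kj}+R_{jk}h_{ki}-2R_{ikjl}h_{kl},
$$
where $*$ denotes a bilinear contraction and $g^{kl}R_{ikjl}=R_{ij}$. Since $\mathcal R(g)=0$, only the trace-free Hessian enters the curvature term:
$$
\Box(\n^2w)^\circ=-\Big[\n^2(Rw)+a\,\mathcal R\big((\n^2w)^\circ\big)+a\,\n Ric*\n w\Big]^\circ .
$$
The norm of the right-hand side is at most $C(|(\n^2w)^\circ|+|\n w|+w)$, so $|\Box Z|\le CG$. As $Z$ never vanishes, $|Z|$ is smooth, and Kato's inequality gives $\Box|Z|\le|\Box Z|\le CG$. Adding the three estimates, we get $(\partial_t+L)G=\Box G+RG\le CG$.
\end{pf}

\begin{pfn}{Proposition \ref{crit}}
It is enough to find a smooth $w>0$ with $\Phi(w)>0$ everywhere. Indeed, $\Phi(w\circ\tau)=\Phi(w)\circ\tau$, so by concavity $\frac12(w+w\circ\tau)$ has the same property, and Lemma \ref{point} applies. Assume that there is no such $w$.

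\smallskip
{\em Step 1: the separating measure.} The set
$$\mathcal U=\{h\in C^0(N):\ h<\Phi(w)\text{ on $N$ for some smooth }w>0\}$$
is nonempty and open, it is convex because $\Phi$ is concave, and it does not contain $0$. By the Hahn--Banach and Riesz theorems, there is a finite signed measure $\mu\ne0$ with $\int h\,d\mu\le0$ for all $h\in\mathcal U$. Since $\mathcal U$ is stable under subtraction of nonnegative continuous functions, $\mu\geq0$. Since $\Phi(w)$ lies in the closure of $\mathcal U$,
\begin{equation}\label{sep}
\int\Phi(w)\,d\mu\le0\qquad\text{for every smooth }w>0 .
\end{equation}

{\em Step 2: the test functions.} For $t>0$, the function $\mu_t=P_t\mu$ is smooth and positive, and $\int P_th\,d\mu=\int h\mu_t$ for every continuous $h$. Because $R>0$, the operator $L$ is invertible, and $v_t=L^{-1}\mu_t$ is positive by the maximum principle. Let $w_t=1/v_t$. From now on $f,p,r,z$ are the quantities associated with $w_t$. By \eqref{r} and $\partial_tv_t=-\mu_t$,
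$$r=w_t\mu_t>0,\qquad \partial_tf=r .$$
Let $m(t)=\int r$. By \eqref{mass} and \eqref{r},
\begin{equation}\label{m}
0<m(t)\le\int R,\qquad m'(t)=-2a\int\langle\n f,\n r\rangle=2a\int r\D f=2\int r(r+ap-R).
\end{equation}

{\em Step 3: the contradiction.} Apply \eqref{sep} to $P_tw_t$. Using Lemma \ref{heat}, then \eqref{G} and $w_t\mu_t=r$, we find
\begin{align*}
0&\ge\int\big[\Phi(w_t)-(e^{Ct}-1)G(w_t)\big]\mu_t\\
&=\int r(r-z)-(e^{Ct}-1)\int r(z+2ap+K-2R).
\end{align*}
By \eqref{hyp}, $\int r(r-z)\ge\frac12\int(r^2-z^2)\ge\frac\eta2$. In particular $\int rz\le\int r^2$, so by \eqref{m} the last integral in the display is at most $m'(t)+Km(t)$. Hence
$$
m'(t)+Km(t)\ \ge\ \frac{\eta}{2(e^{Ct}-1)}\qquad\text{for all }t>0 .
$$
Integrate over $[\delta,1]$ and let $\delta\to0$. The left-hand side stays below $(1+K)\int R$ by \eqref{m}, whereas the right-hand side tends to $+\infty$. This contradiction proves the proposition.
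\end{pfn}

\section{Three manifolds with boundary}

Theorem \ref{T3} allows equality in its hypothesis. We deduce it from a statement on closed manifolds whose hypothesis is weaker and is stable under $C^2$ perturbations.

\begin{thm}\label{C3}
Let $(N,g)$ be a closed three-manifold of volume $V$, with $R_0=\min R>0$, and let $\tau$ be an isometry with $\tau^2=\mathrm{id}$. If
$$\Lambda:=\int(24|E|^2-R^2)<\frac13R_0^2V ,$$
then $[g]$ contains a smooth $\tau$-invariant pinched metric.
\end{thm}
\begin{pf}
Let $w>0$ be smooth with $r>0$. From $(x+y)^2\le3x^2+\frac32y^2$ we get
$$z^2\le\tfrac34\big(24|F|^2+32p^2\big)+3\e^2 ,$$
while \eqref{id3} gives $\int(24|F|^2+32p^2)\le\Lambda+\int(r^2-12R_0p)$. Therefore
$$\int(r^2-z^2)\ge\int\big(\tfrac14r^2+9R_0p\big)-\tfrac34\Lambda-3\e^2V .$$
Now $\frac14r^2+9R_0p\ge\frac12R_0(r+8p)-\frac14R_0^2$, and $\int(r+8p)=\int R\ge R_0V$ by \eqref{mass}. It follows that
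$$\int(r^2-z^2)\ge\tfrac14(R_0^2V-3\Lambda)-3\e^2V .$$
The right-hand side is independent of $w$ and positive for small $\e$, so Proposition \ref{crit} applies.
\end{pf}

\begin{pfn}{Theorem \ref{T3}}
Since $24|E|^2-R^2=24|Ric|^2-9R^2$, the doubled metric has $R_0>0$ and $\Lambda\le0$. The quantities $R_0$, $V$ and $\Lambda$ are continuous in the $C^2$ topology. By Lemma \ref{double}(i), some smooth $\tau$-invariant metric on the double thus satisfies the hypotheses of Theorem \ref{C3}. We conclude by that theorem and Lemma \ref{double}(ii).
\end{pfn}

\section{Four manifolds with boundary}

We again begin with the closed case. Apart from the symmetry, this is the deformation theorem behind the sphere theorem of \cite{cgy2}.

\begin{thm}\label{C4}
Let $(N,g)$ be a closed four-manifold with $R>0$, and let $\tau$ be an isometry with $\tau^2=\mathrm{id}$. If
\begin{equation}\label{pin4}
\int(R^2-12|E|^2-6|W|^2)>0,
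\end{equation}
then $[g]$ contains a smooth $\tau$-invariant pinched metric.
\end{thm}
\begin{pf}
Here $z^2=12|F|^2+6|W|^2+\e^2$. By \eqref{id4}, for every $w$,
$$\int(r^2-z^2)=\int(R^2-12|E|^2-6|W|^2)-\e^2\,Vol(N).$$
Choose $\e$ small and apply Proposition \ref{crit}.
\end{pf}

\begin{pfn}{Theorem \ref{T4}}
All the hypotheses are conformally invariant. A conformal factor with a suitable normal derivative makes the mean curvature vanish, and then the umbilic boundary is totally geodesic. For this metric $g$, let $\varphi>0$ be the first Neumann eigenfunction of $L=-6\D+R$, with eigenvalue $\lambda$. The metric $\varphi^2g$ still has totally geodesic boundary, and its scalar curvature is $\lambda\varphi^{-2}$. Its total scalar curvature is positive because $Y(M,\bM,[g])>0$, so $\lambda>0$. We may therefore assume that $R>0$ and that $\bM$ is totally geodesic.

We now have $Q=-\frac1{12}\D R+\frac1{48}(R^2-12|E|^2)$ and $T=-\frac1{12}\partial_\nu R$. The divergence theorem gives
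$$\kappa_{(P^4,P^3)}=\frac1{48}\int_M(R^2-12|E|^2)\,dV .$$
Thus the doubled metric satisfies $R>0$ and \eqref{pin4}. Both conditions are open in the $C^2$ topology, so by Lemma \ref{double}(i) they hold for some smooth $\tau$-invariant metric on the double. Theorem \ref{C4} and Lemma \ref{double}(ii) complete the proof.
\end{pfn}

\end{document}
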